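# Superradiance and the nonlinear Markov limit of mean-field open quantum systems, uniformly in time and coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ finite-level particles coupled with strength $\lambda/\sqrt N$ to a common Bose field. We derive a nonlinear Markovian equation as $N\to\infty$ and $\lambda\to0$ jointly, with no relation between the two parameters. For the Dicke model with a continuum of modes we derive the superradiant burst from the Hamiltonian at every coupling, without rotating wave or Markov approximation. At zero temperature and up to the critical coupling, we determine the large-$N$ dynamics uniformly in time and in $\lambda$. At weak coupling the delay of the burst has a Gumbel law. Generically, the Dicke master equation describes the burst correctly if and only if $\lambda^2\log N\to0$.

## 1. Introduction

Merkli and Rafiyi [1] expanded the dynamics of these systems in powers of $N^{-1/2}$. They assume that odd moments vanish and, for a Bose field, that $|\lambda|t$ is small. They name two problems beyond their method:

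1. Derive Markovian nonlinear dynamics by controlling small $\lambda$ and large $N$ simultaneously.
2. Capture superradiance, that is, exponential growth of the photon number and nontrivial dynamics of the atoms.

The best earlier results known to me are the following.

* **Fixed time, $N\to\infty$.** Mean-field and fluctuation limits go back to Hepp and Lieb [2]; see also [3, 4]. Davies [5] treated one special scaling in the rotating wave approximation.
* **Fixed $N$, $\lambda\to0$.** The Markov approximation holds for $t\lesssim\lambda^{-2}$ [6], for all times at positive temperature [7], and to high order [8]. These results are not uniform in $N$. The small parameter of [8] is here of order $\lambda^2N$.
* **Successive limits.** Chen and Mezher [9] derive a nonlinear cascade equation and condensation for trapped bosons. They take first $N\to\infty$, then weak coupling, then large time, and state that they do not claim a simultaneous limit.
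* **The burst.** Its large-$N$ form is proved for the Dicke *master equation* [10]. The picture of a classical trajectory started by a Gaussian tipping angle comes from the physics literature [11]. Non-Markovian bursts have been computed numerically [12]. For spreading along an unstable manifold with finitely many degrees of freedom, see [13].

Theorem 1 below solves the first problem for finite-level particles, and Theorem 2 solves the second. Theorems 3 and 4 remove all restrictions on time and identify exactly when the Dicke master equation is valid. The all-time statements require zero temperature, and Theorem 3 requires $\lambda\le\lambda_c$. Infinite-dimensional particles, as in [9], are not treated.

The proofs borrow three ideas: Grenier's use of high-order approximate solutions near an instability [14], the excitation Fock space of [15], and the radiation argument of Komech, Spohn and Kunze [16]. The main new steps are a noise estimate uniform in $\lambda$, an operator version of Grenier's argument, and a bound on reabsorbed energy that is uniform in $N$ and $t$.

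## 2. Results

Let $J\ge0$ be continuous and integrable on $\mathbb R$, and let $\mathfrak h=L^2(\mathbb R,J\,d\omega)$. On the Fock space $\mathcal F(\mathfrak h)$ put $\xi(t)=a(e^{i\omega t})+a^*(e^{i\omega t})$. For Hermitian $d\times d$ matrices $h$ and $G\ne0$, and $\lambda>0$, let
$$H=\sum_{j=1}^Nh_j+d\Gamma(\omega)+\frac{\lambda}{\sqrt N}\sum_{j=1}^NG_j\,\xi(0).$$
The initial state is $\rho_0^{\otimes N}$ times the Fock vacuum. Thermal reservoirs are included through the Araki–Woods representation, in which $J(-\omega)=e^{-\beta\omega}J(\omega)$. The dynamics is defined by the Dyson series, which converges on finite-particle vectors for all $t$. We write $\rho_N^{(k)}(t)$ for the reduced state of $k$ particles.

Define
$$\Phi(t)=\int e^{-i\omega t}J\,d\omega,\qquad K=-2\operatorname{Im}\Phi,\qquad \hat K(p)=\int_0^\infty e^{-pt}K(t)\,dt,$$
and put $\chi(\omega)=\hat K(-i\omega)$, $\kappa=\chi(0)$ and $(K*x)(t)=\int_0^tK(t-s)x(s)\,ds$. We always assume
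$$\Phi\in L^1(\mathbb R),\qquad \int_0^\infty t|K(t)|\,dt<\infty .$$
Then $\operatorname{Im}\chi(\omega)=\pi(J(\omega)-J(-\omega))$. For zero temperature we use the following condition.

**(V)** $J=0$ on $(-\infty,0]$, $J>0$ on $(0,\infty)$, $\int\omega J\,d\omega<\infty$, and $\int_0^\infty t|\Phi'(t)|\,dt<\infty$.

Under (V), $\kappa=2\int J\omega^{-1}d\omega$. All these conditions hold for $J=\omega^se^{-\omega}1_{\omega>0}$ with $s\ge1$.

### 2.1 The joint limit

The *Hartree equation* is
$$\dot\rho=-i\big[h-\lambda^2\,(K*\operatorname{Tr}\rho G)\,G,\ \rho\big].\tag{1}$$
Write $e^{ith}Ge^{-ith}=\sum_\nu e^{-i\nu t}G_\nu$. The *nonlinear Markov equation* is
$$\partial_\tau\varrho=i\sum_\nu\chi(\nu)\operatorname{Tr}(\varrho G_\nu)\,[G_\nu^*,\varrho].\tag{2}$$
Both flows are isospectral, hence global.

**Theorem 1.** Let $\rho$ and $\varrho$ solve (1) and (2) with an arbitrary initial state $\rho_0$. For all $N\ge k$, $\lambda>0$ and $t\ge0$:

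(a) $\|\rho_N^{(k)}(t)-\rho(t)^{\otimes k}\|_1\le C_kN^{-1/2}e^{C\lambda^2t}$.

(b) $\|\rho_N^{(k)}(t)-(e^{-ith}\varrho(\lambda^2t)e^{ith})^{\otimes k}\|_1\le C_k(N^{-1/2}+\lambda^2)e^{C\lambda^2t}$.

(c) Assume (V), and suppose that $h$ has a simple ground state to which $\varrho(\tau)$ converges. Then the left side of (b) tends to $0$ uniformly in $t\ge0$ as $(N^{-1},\lambda)\to(0,0)$.

For an example of (c), let $h$ have simple eigenvalues $e_0<e_1<\dots$ with distinct differences, let $G_{0j}\neq0$ for $j\ge1$, and let $\rho_0$ be pure. Equation (2) gives
$$\partial_\tau\varrho_{00}=2\pi\varrho_{00}\sum_{j\geq1}J(e_j-e_0)|G_{0j}|^2\varrho_{jj},$$
as in the cascade of [9]. So (c) applies whenever $(\rho_0)_{00}>0$.

### 2.2 The Dicke model

From now on in this section $d=2$, $h=\frac{\omega_0}2\sigma^z$ with $\omega_0>0$, and $G=\sigma^x$. We assume $J(\omega)>J(-\omega)$ for $\omega>0$. For $\rho[m]=\frac12(1+m\cdot\sigma)$, equation (1) reads
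$$\dot m_1=-\omega_0m_2,\qquad \dot m_2=\omega_0m_1+2\lambda^2m_3\,K*m_1,\qquad \dot m_3=-2\lambda^2m_2\,K*m_1.\tag{3}$$
Let $r\in(0,1]$ be the length of the Bloch vector of $\rho_0$, and put $\lambda_c=(\omega_0/2r\kappa)^{1/2}$.

Consider $\rho_0=\rho[m_*]$ with $m_*=(0,0,\mu)$, and $\lambda\in I$, in one of two cases:

* **(I)** $\mu=r$ (*inverted* atoms), and $I=(0,\Lambda]$ with $\Lambda<\infty$ arbitrary.
* **(II)** $\mu=-r$, and $I\subset(\lambda_c,\infty)$ is compact.

Lemma 4 shows that
$$D(p)=p^2+\omega_0^2+2\omega_0\mu\lambda^2\hat K(p)$$
has exactly one zero $\zeta=\gamma+i\Omega$ with $\gamma>0$ and $\Omega\ge0$. It has $\Omega>0$ in case (I) and $\Omega=0$ in case (II).

Let $\beta_1,\beta_2$ be standard normal variables and let $\eta$ be a centred Gaussian process with covariance $\operatorname{Re}\Phi(t-s)$, all independent. Define the Gaussian vector $Z\in\mathbb R^2$ by
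$$\zeta Z_1-\omega_0Z_2=\zeta\beta_1-\omega_0\beta_2+2\omega_0\mu\lambda\int_0^\infty e^{-\zeta s}\eta(s)\,ds,\tag{4}$$
with $Z_1=0$ in case (II). Put
$$\varepsilon=N^{-1/2},\qquad\theta_t=\varepsilon e^{\gamma t}.$$
Let $m^z(t)$ solve (3) with the tilted initial value
$$m^z(0)=(\varepsilon z_1,\varepsilon z_2,\mu)\,\big(1+\varepsilon^2(z_1^2+z_2^2)/r^2\big)^{-1/2}.$$

**Theorem 2 (the burst).** In cases (I) and (II), for all $k$ and $\Theta<\infty$,
$$\lim_{N\to\infty}\ \sup_{\lambda\in I}\ \sup_{t\ge0:\ \theta_t\le\Theta}\big\|\rho_N^{(k)}(t)-\mathbb E\,\rho[m^Z(t)]^{\otimes k}\big\|_1=0 .$$
Under (V), for fixed $\lambda$, the mean photon number lies between $C^{-1}e^{2\gamma t}$ and $Ce^{2\gamma t}$ whenever $C\le e^{2\gamma t}\le N/C$.

This time range includes the whole nonlinear stage, $t=(\log N+O(1))/2\gamma$.

**Theorem 3 (all times).** Assume (V). Let $m=m^Z$ if $\rho_0$ is inverted. For any other $\rho_0$, let $m$ solve (3) with $\rho[m(0)]=\rho_0$. Then
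$$\lim_{N\to\infty}\ \sup_{0<\lambda\le\lambda_c}\ \sup_{t\ge0}\big\|\rho_N^{(k)}(t)-\mathbb E\,\rho[m(t)]^{\otimes k}\big\|_1=0 .$$

To describe weak coupling, put
$$\mathbf m(y,\phi)=r(\operatorname{sech}y\cos\phi,\ \operatorname{sech}y\sin\phi,\ -\tanh y),\qquad \Pi_k(y)=\mathbb E\,\rho[\mathbf m(y-\mathcal G/2,\phi)]^{\otimes k}.$$
Here $\mathcal G$ is standard Gumbel, and $\phi$ is uniform and independent of $\mathcal G$. Let
$$\ell_N=\tfrac12\log\frac{2r^2N}{1+r},\qquad\gamma_0=\pi r\lambda^2J(\omega_0).$$
With $S^\pm=\sum_j\sigma_j^\pm$, let $\rho_{\rm D}$ solve the Dicke master equation
$$\dot\rho_{\rm D}=\frac{2\pi\lambda^2J(\omega_0)}N\Big(S^-\rho_{\rm D}S^+-\tfrac12\{S^+S^-,\rho_{\rm D}\}\Big),\qquad\rho_{\rm D}(0)=\rho_0^{\otimes N}.$$

**Theorem 4.** Assume (V), and let $(N^{-1},\lambda)\to(0,0)$ along any sequence.

(a) If $\rho_0$ is not inverted, the left side of Theorem 1(b) tends to $0$ uniformly in $t\geq0$.

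(b) If $\rho_0$ is inverted, then $\sup_{t\ge0}\|\rho_N^{(k)}(t)-\Pi_k(\gamma t-\ell_N)\|_1\to0$. Thus the burst peaks at the random time $(2\ell_N+\mathcal G)/2\gamma$.

(c) If $\rho_0$ is inverted, then
$$\sup_{t\ge0}\|\rho_N^{(k)}(t)-\rho_{\rm D}^{(k)}(t)\|_1\to0\quad\Longleftrightarrow\quad(\gamma/\gamma_0-1)\log N\to0 .$$
Moreover,
$$\gamma=\gamma_0+r^2\lambda^4\gamma_4+o(\lambda^4),\qquad \gamma_4=\pi\omega_0\,\frac{d}{d\omega}\frac{J\operatorname{Re}\chi}{\omega}\Big|_{\omega=\omega_0}.$$
If $\gamma_4\ne0$, the criterion is therefore $\lambda^2\log N\to0$. If $\gamma_4\ne0$ and $\lambda^2\log N\to\infty$, the largest error in $\langle\sigma^z\rangle$ tends to $2r$.

For $J=\omega^se^{-\omega}$, the function $J\operatorname{Re}\chi/\omega$ is analytic on $(0,\infty)$, is positive near $0$, and vanishes at infinity. Hence $\gamma_4\ne0$ outside a discrete set of $\omega_0$.

## 3. Estimates uniform in the coupling

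Constants do not depend on $N$, $t$, $n$ or $\lambda$, unless we say that $\lambda$ is fixed.

### The operator equation

Choose a Hilbert–Schmidt orthogonal basis $E_1=G,E_2,\dots$ of the Hermitian matrices, all of the same norm. Let $X_i(t)$ be the Heisenberg evolution of $N^{-1}\sum_j(E_i)_j$. The row vector $X=(X_i)$ satisfies $\|X(t)\|\le C$.

Since $[\xi(t),\xi(s)]=-iK(t-s)$, the Heisenberg evolution of $\xi(0)$ is $\xi(t)-\lambda\sqrt N(K*X_1)(t)$. Hence, on vectors in the domain of all powers of the number operator,
$$\dot X=XA+XB\,(\lambda\varepsilon\xi-\lambda^2K*X_1).\tag{5}$$
Here $A$ and $B$ are the real antisymmetric matrices representing $i[h,\cdot]$ and $i[G,\cdot]$. In the variables $m_i=\operatorname{Tr}\rho E_i$, equation (1) is (5) with $\xi=0$.

Purify $\rho_0$ by a vector $\psi_0\in\mathbb C^d\otimes\mathbb C^d$. Identify the symmetric $N$-particle space with the part of $\mathcal F(\psi_0^\perp)$ having at most $N$ excitations [15]. Extend $X(t)$ by zero on the complement, which preserves (5). Everything now acts on $\mathcal F(\psi_0^\perp\oplus\mathfrak h)$, and the initial state is its vacuum $\Psi$. Let $\mathcal N$ be the number operator of this space and $P_n=1(\mathcal N\le n)$.

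Define
$$b=\varepsilon^{-1}(X(0)-m(0)),\qquad \psi_i=(E_i-m_i(0))\psi_0,\qquad b_i^\infty=a(\psi_i)+a^*(\psi_i).$$
Let $\mathcal N_{\rm at}$ count particle excitations. Where $\mathcal N_{\rm at}\le N$ we have
$$b_i=a^*(\psi_i)\sqrt{1-\mathcal N_{\rm at}/N}+\sqrt{1-\mathcal N_{\rm at}/N}\,a(\psi_i)+\varepsilon\,d\Gamma(T_i),$$
with $T_i$ the compression of $E_i-m_i(0)$ to $\psi_0^\perp$. On the complement, $b_i=-\sqrt N\,m_i(0)$. So $b$ raises $\mathcal N$ by at most one, commutes with $\xi$, and satisfies
$$\|bP_n\|\le C\sqrt{n+1},\qquad\|(b-b^\infty)P_n\|\le C\varepsilon(n+1).\tag{6}$$

**Lemma 1.** Suppose $\sum_{\pi\in S_l}|f(s_{\pi(1)},\dots,s_{\pi(l)})|\le\prod_i\varphi(s_i)$ with $\varphi\in L^1\cap L^2(\mathbb R_+)$. Put $\alpha^2=\|\Phi\|_1\|\varphi\|_2^2$. Then
$$\Big\|\int f(s)\,\xi(s_1)\cdots\xi(s_l)\,ds\ P_n\Big\|\le16\,\big(\alpha\sqrt{n+1}\big)^l .$$

*Proof.* By Young's inequality, $\iint|g(s)g(s')\Phi(s-s')|\le\|\Phi\|_1\|g\|_2^2$. In particular, the map $g\mapsto\int g(s)e^{i\omega s}ds$ from $L^2$ to $\mathfrak h$ has norm at most $\|\Phi\|_1^{1/2}$.

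Apply Wick's theorem. The terms with $j$ contractions, $p$ creators and $q$ annihilators add up to one normally ordered monomial. Its kernel in the remaining time variables is bounded by $(\alpha^2/2)^j(j!\,p!\,q!)^{-1}\prod\varphi(s_i)$. The usual number estimate, together with $(n+p)!/n!\le(n+1)^pp!$, bounds its norm on $\operatorname{Ran}P_n$ by
$$\frac{(\alpha\sqrt{n+1})^l}{2^j\,j!\,\sqrt{p!}\,q!}.$$
The sum of the numerical factors over all $j,p,q$ is less than $16$. ∎

Define
$$\mathcal VY(t)=\lambda\varepsilon\int_0^tY(s)\,\xi(s)\,Be^{(t-s)A}ds .$$
Put $W_0(s,t)=e^{(t-s)A}$ and
$$W_l(s,t)=(\lambda\varepsilon)^l\!\!\int_{s<s_1<\dots<s_l<t}\!\! e^{(s_1-s)A}Be^{(s_2-s_1)A}\cdots Be^{(t-s_l)A}\ \xi(s_1)\cdots\xi(s_l)\,ds_1\cdots ds_l .$$
Lemma 1, with $\varphi$ a multiple of $1_{[0,t]}$, gives
$$\|W_l(s,t)P_n\|\le C\big(C\varepsilon\lambda\sqrt{t(n+1)}\big)^l.\tag{7}$$

Suppose that $Y=Y_0e^{tA}+\int_0^tf(s)e^{(t-s)A}ds+g+\mathcal VY$, and that $\|Y(s)P_n\|$ grows at most polynomially in $n$, locally uniformly in $s$. Iteration gives, on finite-particle vectors,
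$$Y(t)=\sum_{l\ge0}\Big(Y_0W_l(0,t)+\int_0^tf(s)W_l(s,t)\,ds+\mathcal V^lg(t)\Big).\tag{8}$$
Indeed, $\|\mathcal V^lY(t)P_n\|$ is at most a polynomial in $l$ times $(C\lambda t)^l\sqrt{(n+l)!}/l!$, which tends to zero.

**Lemma 2.** $\|\mathcal VX(t)P_n\|\le C\varepsilon(1+\lambda^2t)^{3/2}\sqrt{n+1}$.

*Proof.* Apply (8) to $Y=X$, with $g=0$ and $f=-\lambda^2X(K*X_1)B$. Here $\|f\|\le C\lambda^2$, and $\mathcal VX$ is the sum of the terms with $l\ge1$. If $\varepsilon\lambda\sqrt{t(n+1)}$ is below a small constant, sum (7). Otherwise use that $\mathcal VX$ equals $X$ minus the term $l=0$, so that $\|\mathcal VX(t)\|\le C(1+\lambda^2t)$. ∎

### Proof of Theorem 1(a)

For a Hartree solution $m$, the difference $\Delta=X-m$ satisfies
$$\Delta(t)=\big(\Delta(t_0)-\mathcal VX(t_0)\big)e^{(t-t_0)A}+\mathcal VX(t)-\lambda^2\!\int_{t_0}^t\!\big[X\,(K*\Delta_1)+\Delta\,(K*m_1)\big](s)\,Be^{(t-s)A}ds.\tag{9}$$
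Take $t_0=0$ and apply (9) to $\Psi$. Then (6), Lemma 2 and Gronwall's inequality give $\|\Delta(t)\Psi\|\le C\varepsilon e^{C\lambda^2t}$. By permutation symmetry,
$$\operatorname{Tr}\big(\rho_N^{(k)}E_{i_1}\otimes\dots\otimes E_{i_k}\big)=\langle\Psi,X_{i_1}\cdots X_{i_k}\Psi\rangle+O_k(N^{-1}).\tag{10}$$
Replace the factors $X$ by $m$ one at a time, starting from the right. ∎

Theorem 1(b) follows from (a) and the next lemma.

**Lemma 3.** Let $\rho$ solve (1), let $t_0\ge0$, and let $\varrho$ solve (2) with $\varrho(0)=\rho(t_0)$. Then
$$\|\rho(t_0+t)-e^{-ith}\varrho(\lambda^2t)e^{ith}\|\le C\lambda^2e^{C\lambda^2t}.$$

*Proof.* The function $\tilde\rho(t)=e^{ith}\rho(t_0+t)e^{-ith}$, $t\geq -t_0$, satisfies
$$\dot{\tilde\rho}(t)=i\lambda^2\sum_{\nu,\nu'}e^{i(\nu'-\nu)t}\,[G_{\nu'}^*,\tilde\rho(t)]\int_0^{t_0+t}K(s)e^{i\nu s}\operatorname{Tr}\big(\tilde\rho(t-s)G_\nu\big)\,ds .$$
In particular $\|\dot{\tilde\rho}\|\le C\lambda^2$. Replace $\tilde\rho(t-s)$ by $\tilde\rho(t)$ and extend the inner integral to infinity. After integration over $[0,t]$ the error is at most $C\lambda^2(1+\lambda^2t)$, because $\int s|K(s)|\,ds<\infty$. An integration by parts gives the same bound for the terms with $\nu\ne\nu'$. What remains is (2), and Gronwall's inequality concludes. ∎

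## 4. The unstable mode

In Sections 4 and 5 we are in case (I) or (II), with $\lambda\in I$. We take $E_1,E_2,E_3$ to be the Pauli matrices and drop the identity component. Then $m_*A=0$ and $m_*B=(0,-2\mu,0)$.

The linearized equation $\dot u=uA-\lambda^2m_*B\,(K*u_1)+f$ has the solution
$$u(t)=u(0)R(t)+\int_0^tf(s)R(t-s)\,ds.$$
By Laplace transformation, with $\hat S=1/D$,
$$R=\begin{pmatrix}S'&-S''/\omega_0&0\\-\omega_0S&S'&0\\0&0&1\end{pmatrix}.$$

**Lemma 4.** In $\operatorname{Re}p\ge0$, the function $D$ has exactly two zeros $\gamma\pm i\Omega$ with $\Omega\ge c$ in case (I), and exactly one zero $\gamma$ in case (II). In both cases $c\lambda^2\le\gamma\le C\lambda^2$. For $a\in\mathbb R^3$ and $t\geq0$,
$$aR(t)=\operatorname{Re}\big[(\zeta a_1-\omega_0a_2)e^{\zeta t}\,\mathbf v\big]+O(|a|),\qquad\mathbf v=v_1\,(1,-\zeta/\omega_0,0),\tag{11}$$
where $c\le|v_1|\le C$. In case (I), as $\lambda\to0$, we have $\zeta\to i\omega_0$ and $v_1\to1/(i\omega_0)$.

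*Proof.* For $\omega>0$, the imaginary part of $D(-i\omega)$ has the sign of $\mu$. Also $D(0)>0$ in case (I) and $D(0)<0$ in case (II). As $\omega$ goes from $0$ to $\infty$, the argument of $D(-i\omega)$ therefore changes by $\pi$ in case (I) and by $0$ in case (II). Since $D\sim p^2$, the argument principle gives two zeros and one zero respectively.

The single zero in case (II) is real by symmetry. In case (I) the zeros are not real, because for $p>0$
$$\hat K(p)=\int_0^\infty\frac{2\omega\,(J(\omega)-J(-\omega))}{p^2+\omega^2}\,d\omega>0 .$$
The zeros are simple and thus continuous in $\lambda$.

The function $\hat K$ is $C^1$ on the closed half-plane. Expanding $D(\zeta)=0$ in case (I) as $\lambda\to0$ gives
$$\zeta=i\omega_0+ir\lambda^2\hat K+r^2\lambda^4\Big(\frac{\hat K^2}{2i\omega_0}-\hat K\hat K'\Big)+o(\lambda^4),\tag{12}$$
with $\hat K$ and $\hat K'$ evaluated at $i\omega_0$. Since $\hat K(i\omega)=\overline{\chi(\omega)}$, the bounds on $\gamma$ and $\Omega$ follow.

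To prove (11), put $K_\zeta(t)=-\int_0^\infty e^{-\zeta s}K(t+s)\,ds$. This is an $L^1$-valued continuous function of $\zeta$ on the closed half-plane, and
$$\hat K_\zeta(p)=\frac{\hat K(p)-\hat K(\zeta)}{p-\zeta}.$$
In case (I), taking divided differences gives
$$D=(p-\zeta)(p-\bar\zeta)(1+\hat g),\qquad g=2\omega_0\mu\lambda^2\,\frac{K_\zeta-K_{\bar\zeta}}{\zeta-\bar\zeta}.$$
The factor $1+\hat g$ has no zeros in $\operatorname{Re}p\ge0$. By the Paley–Wiener theorem [17, Theorem 2.4.1], its inverse is $1+\hat g_1$ with $g_1\in L^1(\mathbb R_+)$. The map $\lambda\mapsto g$ is continuous on $[0,\Lambda]$ and vanishes at $0$. By continuity of inversion, the same holds for $g_1$.

Now $S=S_0+g_1*S_0$ with $S_0=e^{\gamma t}\sin(\Omega t)/\Omega$. Hence
$$S^{(j)}(t)=\operatorname{Re}(v_1\zeta^je^{\zeta t})+O(1),\qquad v_1=\frac{1}{i\Omega\,(1+\hat g(\zeta))},$$
for $j=0,1$. The case $j=2$ follows from $S''=-\omega_0^2S-2\omega_0\mu\lambda^2K*S$ and $D(\zeta)=0$. This proves (11).

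In case (II) the same argument applies with $D=(p^2-\gamma^2)(1+\hat g)$, $g=2\omega_0\mu\lambda^2e^{-\gamma\,\cdot}*K_\gamma$ and $S_0=\sinh(\gamma t)/\gamma$. Then $v_1$ is real. ∎

**The amplitude of the unstable mode is classical.** Define the operator
$$\mathcal Z=\zeta b_1^\infty-\omega_0b_2^\infty+2\omega_0\mu\lambda\int_0^\infty e^{-\zeta s}\xi(s)\,ds.$$
Using $[b_1^\infty,b_2^\infty]=2i\mu$ and $D(\zeta)=D(\bar\zeta)=0$, we find
$$[\mathcal Z,\mathcal Z^*]=-2i\mu\omega_0(\zeta-\bar\zeta)-4i\omega_0^2\mu^2\lambda^2\,\frac{\hat K(\zeta)-\hat K(\bar\zeta)}{\zeta+\bar\zeta}=0 .$$
So $\zeta Z_1-\omega_0Z_2=\mathcal Z$, with $Z_1=0$ in case (II), defines two commuting self-adjoint field operators. Their joint law in $\Psi$ is the Gaussian law (4). Since $\lambda^2/\gamma\le C$, we have $\|Z_iP_n\|\le C\sqrt{n+1}$.

## 5. Proof of Theorem 2

### Step 1. An approximate solution

Define
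$$u^{(1)}(t)=\varepsilon bR(t)+\lambda\varepsilon\int_0^t\xi(s)\,m_*BR(t-s)\,ds,$$
and, for $j\ge2$,
$$u^{(j)}(t)=\int_0^t\Big[\lambda\varepsilon\,u^{(j-1)}\xi-\lambda^2\sum_{i=1}^{j-1}u^{(i)}\,(K*u_1^{(j-i)})\Big](s)\,BR(t-s)\,ds.\tag{13}$$
Let $\varphi(s)=\lambda e^{-\gamma s/2}$, so that $\|\varphi\|_2\le C$. We claim that each component of $u^{(j)}(t)$ is a finite sum of terms
$$b_{i_1}\cdots b_{i_{j-p}}\int f(t;s)\,\xi(s_1)\cdots\xi(s_p)\,ds,\qquad 0\le p\le j,\qquad|f|\le C_j\theta_t^j\prod\varphi(s_i).$$
For $j=1$ this follows from $|R(t)|\le Ce^{\gamma t}$. The induction step uses
$$\lambda^2\int_0^te^{\gamma(t-s)}\theta_s^a\,ds\le C\theta_t^a\quad(a\ge\tfrac32),\qquad \lambda\varepsilon e^{\gamma(t-s)}\theta_s^{j-1}\le\varepsilon^{1/2}\theta_t^{j-1/2}\varphi(s)\quad(s\le t,\ j\geq2),\tag{14}$$
together with $\varepsilon\le\theta_t$.

Thus $u^{(j)}$ raises $\mathcal N$ by at most $j$. Put $q=q(t,n)=\theta_t\sqrt{n+1}$. Lemma 1 and (6) give
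$$\|u^{(j)}(t)P_n\|\le C_jq^j,\qquad\|\mathcal V^lu^{(j)}(t)P_n\|\le C_j^{l+1}q^{j+l}.\tag{15}$$
For the second bound, note that $\lambda\varepsilon\le\theta_t\varphi(s)$ for $s\le t$. Also, the $l$ new time variables are ordered, so at most $(l+p)!/l!\le2^{l+p}p!$ permutations contribute in Lemma 1.

### Step 2. The remainder

Put $v=\sum_{j\le M}u^{(j)}$ and $Y=X-m_*-v$. We claim that for every sufficiently large $M$, and all $t$ and $n$,
$$\|Y(t)P_n\|\le C_M\,q^{M+1}.\tag{16}$$

Let $\mathcal D=\sup_{t,n}\|Y(t)P_n\|/q^{M+1}$. For each $N$ this is finite, by (15), $\|X\|\le C$ and $q\ge\varepsilon$. By (5) and (13),
$$Y=\int_0^tf(s)e^{(t-s)A}ds+\mathcal Vu^{(M)}+\mathcal VY,$$
where
$$f=-\lambda^2\Big[X\,(K*Y_1)+Y\sum_{j\le M}K*u^{(j)}_1+\sum_{i,j\le M<i+j}u^{(i)}\,(K*u_1^{(j)})\Big]B .$$
With $q'=q(s,n+l)\le\sqrt{l+1}\,q\,e^{-\gamma(t-s)}$, this gives
$$\|f(s)P_{n+l}\|\le\lambda^2q'^{\,M+1}\big[C\mathcal D+C_M(\mathcal Dq'+1)(1+q')^M\big].$$
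The first constant $C$ does not depend on $M$, because it comes only from the bound on $X$.

Now use (8). By (7), $\|W_l(s,t)P_n\|\le C(Cq)^l$, and $W_l$ raises $\mathcal N$ by at most $l$. Also
$$\lambda^2\int_0^te^{-(M+1)\gamma(t-s)}ds\le \frac{C}{M+1}.$$
For $q\le c_M$, with $c_M$ small, summation over $l$ and (15) give
$$\frac{\|Y(t)P_n\|}{q^{M+1}}\le\Big(\frac C{M+1}+C_Mq\Big)\mathcal D+C_M .$$
Choose $M$, and then $c_M$, so that the bracket is at most $\frac12$. For $q\ge c_M$ the ratio is bounded by a constant depending only on $M$, by (15) and $\|X\|\le C$. Hence $\mathcal D\le\frac12\mathcal D+C_M$, which proves (16).

### Step 3. The classical solutions

The function $w=m^z-m_*$ satisfies
$$w(t)=w(0)R(t)-\lambda^2\int_0^t\big[w\,(K*w_1)\big](s)\,BR(t-s)\,ds .\tag{17}$$
By (14) and a continuity argument, the solution exists for complex $z$ with $\theta_t|z|\le c$. It is analytic in $z$ there and satisfies $|w(t)|\le C\theta_t|z|$.

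Let $w^{(j)}$ be its homogeneous Taylor term of degree $j$. By Cauchy's estimates, $w^{(j)}$ has coefficients $O_j(\theta_t^j)$, and
$$\Big|w-\sum_{j\le M}w^{(j)}\Big|\le C_M(\theta_t|z|)^{M+1}\qquad(\theta_t|z|\le c/2).\tag{18}$$
In particular, for real $z$ in this range, (11) gives
$$m^z(t)-m_*=\varepsilon\operatorname{Re}\big[(\zeta z_1-\omega_0z_2)e^{\zeta t}\mathbf v\big]+O(\varepsilon|z|+\theta_t^2|z|^2).\tag{19}$$

For real $z$ with $|z|\le L$, for $\theta_t\le\Theta$, and for every multi-index $\alpha$, we also have
$$|\partial_z^\alpha w(t)|\le C_{\alpha,L,\Theta}\,\theta_t.\tag{20}$$
For $\theta_t\le c/(L+1)$ this is Cauchy's estimate. The remaining time interval has length $O(\lambda^{-2})$. On it, differentiate (3) in $z$ and apply Gronwall's inequality inductively in $|\alpha|$, using $|m^z|=r$ and the orthogonality of $e^{tA}$.

### Step 4. Matching

Substitute the commuting operators $Z$ for $z$. We claim that, for $\theta_t\le1$,
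$$\|(u^{(j)}-w^{(j)})(t)P_n\|\le C_j\,\varepsilon^{1/2}\theta_t^{j-1/2}(n+1)^j.\tag{21}$$

For $j=1$, formula (11) shows that $u^{(1)}(t)-\varepsilon\operatorname{Re}[\mathcal Ze^{\zeta t}\mathbf v]$ has the form
$$\varepsilon(b-b^\infty)R(t)+\varepsilon b^\infty O(1)+\lambda\varepsilon\int_0^tO(1)\,\xi(s)\,ds+\lambda\varepsilon\int_t^\infty O(e^{\gamma(t-s)})\,\xi(s)\,ds,$$
where the $O$-terms are numerical. By (6) and Lemma 1, its norm on $\operatorname{Ran}P_n$ is at most
$$C\varepsilon(\theta_t+1+\lambda\sqrt t)(n+1)\le C(\varepsilon\theta_t)^{1/2}(n+1).$$
The same bound holds with $w^{(1)}$ in place of $u^{(1)}$, again by (11).

For $j\ge2$, subtract the degree-$j$ part of (17) from (13). There are three contributions.

* The initial-value term has coefficients $O(\varepsilon^{j-1}\theta_t)=O(\varepsilon^{1/2}\theta_t^{j-1/2})$.
* The term containing $\xi$ obeys (21) by the second inequality in (14) and Lemma 1.
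* In the quadratic terms write $uu'-ww'=(u-w)u'+w(u'-w')$. Then use the induction hypothesis and the first inequality in (14) with $a=j-\frac12$.

This proves (21).

### Step 5. Through the burst

Fix $L$ and $\Theta\geq1$. Define
$$d(t)=\sup_{s\le t}\ \sup_f\ \|(X(s)-m^Z(s))f(Z)\Psi\|,$$
where $f$ ranges over smooth functions supported in $|z|\le L$ with $\|f\|_{C^{2M+2}}\le1$. In this step $C'$ may depend on $M$, $L$ and $\Theta$, while $C$ does not.

On vectors $f(Z)\Psi$, the operator $\mathcal N$ acts as the Ornstein–Uhlenbeck operator $z\cdot\nabla-\sum_{i,j}\mathbb E(Z_iZ_j)\partial_i\partial_j$. Hence $\|(\mathcal N+1)^{M+1}f(Z)\Psi\|\le C'$. By Cauchy–Schwarz over the particle sectors, a bound $\|TP_n\|\le a(n+1)^M$ for all $n$ then implies $\|Tf(Z)\Psi\|\le C'a$.

Let $\delta=\varepsilon^{1/(2M+2)}$, and define $t_0$ by $\theta_{t_0}=\delta$. For large $N$, (16), (18) and (21) give
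$$d(t_0)\le C'\delta^{M+1}.$$

For $t\ge t_0$ with $\theta_t\le\Theta$, apply (9) with $m=m^Z$ to $f(Z)\Psi$. Since $\lambda^2t\le C'\log N$, Lemma 2 bounds the noise terms by $C'\varepsilon^{1/2}=C'\delta^{M+1}$. By (20), the function $(K*m^z_1)(s)f(z)$ is $C'\theta_s$ times an admissible test function. Therefore
$$d(t)\le C'\delta^{M+1}+\lambda^2\int_{t_0}^t(C+C'\theta_s)\,d(s)\,ds .$$
Take $M\ge\sup_IC\lambda^2/\gamma$. Since $\lambda^2\int_0^t\theta_s\,ds\le C'$, Gronwall's inequality gives
$$d(t)\le C'\delta^{M+1}(\Theta/\delta)^M\le C'\delta .$$

Now let $0\le f\le1$ be a smooth cutoff supported in $|z|\le L$ and equal to $1$ on $|z|\le L/2$. In (10), replace the right-hand vector $\Psi$ by $f(Z)\Psi$. This costs $O(\mathbb P(|Z|>L/2)^{1/2})$. Then replace the factors $X$ by $m^Z$, starting from the right. By (20), each replacement costs at most a constant times $d(t)$. Letting $N\to\infty$ and then $L\to\infty$ proves the first assertion, uniformly in $\lambda\in I$.

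### Step 6. The photon number

Fix $\lambda$ and assume (V). By the Heisenberg equation for $a(\omega)$, the mean photon number is $N\int\|\alpha_t(\omega)\|^2J\,d\omega$, where
$$\alpha_t(\omega)=-i\lambda\int_0^te^{-i\omega(t-s)}X_1(s)\Psi\,ds.\tag{22}$$
For $\theta_s\le1$, Steps 1, 2 and 4 give
$$X_1(s)\Psi=\varepsilon\operatorname{Re}(v_1\mathcal Ze^{\zeta s})\Psi+O(\theta_s^2+\varepsilon e^{\gamma s/2}).$$
By Plancherel's theorem and the boundedness of $J$, the square root of the photon number is $e^{\gamma t}\big(a_t+O(\theta_t+e^{-\gamma t/2})\big)$, where
$$a_t^2=\lambda^2\,\mathbb E\int\Big|\int_{-\infty}^0e^{i\omega s}\operatorname{Re}\big(v_1\mathcal Ze^{i\Omega t}e^{\zeta s}\big)ds\Big|^2J\,d\omega .$$
The $\omega$-integral is a fixed positive definite quadratic form in $v_1\mathcal Ze^{i\Omega t}$, a variable which is real in case (II). Hence $c\le a_t\le C$. ∎

## 6. Late times

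Assume (V) from now on. Put $Q(t)=\int_t^\infty|\Phi'(s)|\,ds$. Then $Q\in L^1(\mathbb R_+)$, and $|\Phi(s)|\le Q(t)$ for $s\ge t$.

### Emitted energy does not return

**Lemma 5.** For general $d,h,G$, let $\mathcal E(t)=\operatorname{Tr}h\rho_N^{(1)}(t)$ and $x(t)=\|X_1(t)\Psi\|$. For all $t\ge t_0\geq0$,
$$\mathcal E(t)-\tfrac12\lambda^2\kappa\,x(t)^2\le\mathcal E(t_0)+6\lambda^2\|G\|\,(Q*x)(t_0).$$
The same holds for solutions of (1), with $\mathcal E=\operatorname{Tr}h\rho$ and $x=|m_1|$.

*Proof.* Since $\kappa<\infty$, the operator $H$ is self-adjoint on the domain of $d\Gamma(\omega)$. With $\alpha_t$ as in (22), conservation of energy reads
$$\mathcal E(t)+\int\omega\|\alpha_t\|^2J\,d\omega+2\lambda\operatorname{Re}\Big\langle X_1(t)\Psi,\int\alpha_tJ\,d\omega\Big\rangle=\text{const}.\tag{23}$$
For (1), the same identity holds with $m_1$ in place of $X_1\Psi$, as one checks by differentiation.

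Split the integral (22) at $t_0$, writing $\alpha_t=\alpha^{\rm old}+\alpha^{\rm new}$. The field energy of $\alpha^{\rm old}$ equals that of $\alpha_{t_0}$. By completing the square, the field and coupling terms that contain only $\alpha^{\rm new}$ add up to at least $-\frac12\lambda^2\kappa x(t)^2$.

Three terms remain when (23) is compared at $t$ and $t_0$: the cross term in the field energy, the coupling term of $\alpha^{\rm old}$ at time $t$, and the coupling term at time $t_0$. Each is at most $2\lambda^2\|G\|(Q*x)(t_0)$ in absolute value. Indeed, for $s\le t_0$, each of
$$\int_{t_0}^t|\Phi'(s'-s)|\,ds',\qquad|\Phi(t-s)|,\qquad|\Phi(t_0-s)|$$
is at most $Q(t_0-s)$. ∎

**Proof of Theorem 1(c).** Let $e_0=\min\operatorname{spec}h$. Given $\eta>0$, choose $T$ so that $\varrho(\tau)$ is within $\eta$ of the ground state for $\tau\ge T$. Part (b) covers $t\le t_0=T/\lambda^2$, and gives $\mathcal E(t_0)\le e_0+C\eta+o(1)$. By Lemma 5, the same bound holds for all $t\ge t_0$. Since the ground state is simple, $\rho_N^{(k)}(t)$ then stays within $C_k\sqrt\eta+o(1)$ of its $k$-th tensor power. ∎

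Return to the Dicke model, with $\lambda\le\lambda_c$. Let $m_-=(0,0,-r)$, and define
$$y(t)=r+\langle\Psi,X_3(t)\Psi\rangle,\qquad\mathfrak d(t)=|y(t)|+\lambda^2(Q*x)(t).$$
Total spin is conserved, so $\sum_i\|X_i(t)\Psi\|^2=r^2+(3-r^2)/N$. It follows that
$$x^2\le y(2r-y)+3/N,\qquad\|(X-m_-)\Psi\|^2\le2ry+3/N .$$
Since $\frac12\lambda^2\kappa\le\omega_0/4r$, Lemma 5 gives $\omega_0\,y(t)^2/4r\le C(\mathfrak d(t_0)+N^{-1})$ for $t\ge t_0$. Therefore
$$\sup_{t\ge t_0}\|(X(t)-m_-)\Psi\|^4\le C\big(\mathfrak d(t_0)+N^{-1}\big).\tag{24}$$
In the same way, solutions of (3) with $|m|=r$ satisfy
$$\sup_{t\ge t_0}|m(t)-m_-|^4\le C\,\mathfrak d_m(t_0),\qquad \mathfrak d_m=r+m_3+\lambda^2Q*|m_1|.\tag{25}$$

### Relaxation at fixed coupling

**Lemma 6.** Fix $0<\lambda\le\lambda_c$. Let $m$ solve (3) with $|m|=r$ and $m_1\not\equiv0$. Then $m(t)\to m_-$ as $t\to\infty$. The same holds for solutions on $\mathbb R$, with the convolution taken from $-\infty$, that converge exponentially to $(0,0,r)$ as $t\to-\infty$.

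*Proof.* In the first case extend $m_1$ by zero to negative times. In both cases (23) holds with the integral (22) taken from $-\infty$, and its constant is at most $\omega_0r/2$. So the field energy $\mathcal E_f(t)=\int\omega|\alpha_t|^2J\,d\omega$ is bounded.

Let $g$ be a Schwartz function whose Fourier transform has compact support in $\mathbb R\setminus\{0\}$, and let $\star$ denote convolution on $\mathbb R$. Since $J>0$ on $(0,\infty)$ and $m_1$ is real, Plancherel's theorem and Fatou's lemma give
$$\|g\star m_1\|_2^2\le C_g\liminf_{t\to\infty}\mathcal E_f(t).\tag{26}$$
The function $g\star m_1$ is also Lipschitz, so it tends to $0$.

The translates $m(\cdot+t_j)$ with $t_j\to\infty$ are precompact for locally uniform convergence. In any limit, the first component is bounded and has Fourier support in $\{0\}$, so it is constant. By (3) the whole limit is constant, with
$$m_2=0,\qquad m_1(\omega_0+2\lambda^2\kappa m_3)=0.$$
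For $\lambda\le\lambda_c$, the only such points on the sphere are the two poles. By continuity, $m(t)$ converges to one of them.

If the limit were $(0,0,r)$, then (23) would force $\mathcal E_f(t)\to0$. By (26), $m_1$ would be constant on $\mathbb R$, hence zero. This is excluded. ∎

### The weak-coupling profile

For the Dicke model, (2) reads
$$\partial_\tau(m_1+im_2)=i\,\overline{\chi(\omega_0)}\,m_3\,(m_1+im_2),\qquad\partial_\tau m_3=-\pi J(\omega_0)(r^2-m_3^2).$$
Apart from the poles, its solutions at $\tau=\lambda^2t$ are $\mathbf m(y,\phi)$, with
$$y=y_0+\gamma_0t,\qquad\phi=\phi_0-\frac{\operatorname{Re}\chi(\omega_0)}{\operatorname{Im}\chi(\omega_0)}\,\log\frac{\cosh y}{\cosh y_0}.\tag{27}$$
They all converge to $m_-$. The map $(y_0,\phi_0)\mapsto(y,\phi)$ is Lipschitz, uniformly in $t$.

**Lemma 7.** In case (I), let $(N^{-1},\lambda)\to(0,0)$. For every $\Theta$,
$$\sup_{t\geq 0:\ \theta_t\le\Theta}\big\|\mathbb E\,\rho[m^Z(t)]^{\otimes k}-\Pi_k(\gamma t-\ell_N)\big\|_1\to0 .$$

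*Proof.* The integral $\mathcal I=\int_0^\infty e^{-\zeta s}\eta(s)\,ds$ in (4) satisfies $\mathbb E\,\mathcal I^2=O(1)$ and
$$2\gamma\,\mathbb E|\mathcal I|^2=\int_{\mathbb R}e^{-\gamma|s|-i\Omega s}\operatorname{Re}\Phi(s)\,ds\to\pi J(\omega_0).$$
By (12), $\gamma/\gamma_0\to1$. So the covariance matrix of $Z$ tends to $1+r$ times the identity, and the law of $Z$ converges in total variation. We may therefore assume that $|Z|^2=2(1+r)e^{-\mathcal G}$, and that $\arg Z$ is uniform and independent of $\mathcal G$.

Restrict $z$ to a compact annulus not containing $0$. Fix a small $\delta>0$, and define $t_0$ by $\theta_{t_0}=\delta$. By (19) and Lemma 4,
$$(m^z_1+im^z_2)(t_0)=\delta e^{i\Omega t_0}(z_1+iz_2)+O(\delta^2)+o(1).$$
Thus $m^z(t_0)=\mathbf m(y_0,\phi_0)$, where
$$y_0=\log(\delta|z|/2r),\qquad\phi_0=\arg z+\Omega t_0,$$
both up to $O(\delta)+o(1)$.

For $\delta\le\theta_t\le\Theta$, the quantity $\lambda^2(t-t_0)$ is bounded. Lemma 3 and (27) give, uniformly in this range,
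$$m^z(t)=\mathbf m\big(\log(\theta_t|z|/2r),\ \arg z+\vartheta\big)+O(\delta)+o(1),$$
where $\vartheta$ does not depend on $\arg z$. The same formula holds for $t\le t_0$, because both sides are then within $O(\delta)$ of $m_*$.

Finally, $\log(\theta_t|Z|/2r)=\gamma t-\ell_N-\mathcal G/2$. Average over $Z$, pass to the limit, let $\delta\to0$, and enlarge the annulus. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** It suffices to show that every sequence $N_j\to\infty$, $\lambda_j\to\lambda_\infty\in[0,\lambda_c]$ has a subsequence along which the error tends to zero uniformly in $t$.

Call a sequence of times $t_j$ *admissible* if $\theta_{t_j}$ is bounded (inverted case) or if $\lambda_j^2t_j$ is bounded (otherwise). We first show that, along a subsequence, for every $\eta\in(0,1)$ there are admissible times with
$$\limsup_j\ \mathbb E\,\mathfrak d_m(t_j)\le\eta.\tag{28}$$

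* If $\lambda_\infty=0$, then $\mathfrak d_m=r+m_3+o(1)$. Use Lemma 7 in the inverted case, and Lemma 3 with (27) otherwise.
* Let $\lambda_\infty>0$ and let $\rho_0$ not be inverted. Either $m\equiv m_-$, or Lemma 6 applies at $\lambda_\infty$. Solutions of (3) depend continuously on $\lambda$ on bounded time intervals, so a large fixed time works.
* Let $\lambda_\infty>0$ and let $\rho_0$ be inverted. Put $T_j=\log N_j/2\gamma(\lambda_j)$. By (20) and Arzelà–Ascoli, a subsequence of $m^z(T_j+t)$ converges locally uniformly in $(z,t)$ to solutions on $\mathbb R$. By (19), for $z\ne0$ these are nonconstant and converge exponentially to $m_*$ as $t\to-\infty$. By Lemma 6 they tend to $m_-$. The laws of $Z$ converge to a nondegenerate Gaussian. Dominated convergence now gives (28) with $t_j=T_j+T$ and $T$ large.

On $[0,t_j]$, the error tends to zero by Theorem 2 or Theorem 1(a). In particular, by (10) with $k=1,2$,
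$$y(s)=\mathbb E\,(r+m_3(s))+o(1),\qquad x(s)^2=\mathbb E\,m_1(s)^2+o(1),$$
uniformly for $s\le t_j$. With (28) and Cauchy–Schwarz, this gives $\mathfrak d(t_j)\le C\sqrt\eta+o(1)$.

By (24), (25) and (10), for all $t\ge t_j$ both $\rho_N^{(k)}(t)$ and $\mathbb E\,\rho[m(t)]^{\otimes k}$ lie within $C_k\eta^{1/8}+o(1)$ of $\rho[m_-]^{\otimes k}$. Let $\eta\to0$. ∎

**Proof of Theorem 4.** For (a) and (b), Theorem 3 reduces the claims to the corresponding statements about $\mathbb E\,\rho[m(t)]^{\otimes k}$. Up to admissible times these are Lemmas 3 and 7. For later times, taken large enough, the limiting profiles are close to $\rho[m_-]^{\otimes k}$. By (25), so is $\mathbb E\,\rho[m(t)]^{\otimes k}$.

For (c) we use the weak coupling theorem [6]. For fixed $N$ and $\tau$, it states that the reduced state in the interaction picture at time $\tau/\lambda^2$ converges, as $\lambda\to0$, to the solution of the Davies equation. Here that equation is the Dicke master equation plus a Lamb shift, which is a linear combination of $S^+S^-$ and $S^-S^+$. The Lamb shift has no effect, because $\rho_{\rm D}(t)$ is a function of the total spin and of $S^z$.

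By (b), for every $\eta>0$ the error in (b) is at most $\eta$ for all $N\ge N_0$ and $\lambda\le\lambda_0$. Fix such an $N$, put $t=\tau/\lambda^2$, and let $\lambda\to0$. Since $\Pi_k$ is invariant under the free rotation, we obtain
$$\sup_{t\ge0}\|\rho_{\rm D}^{(k)}(t)-\Pi_k(\gamma_0t-\ell_N)\|_1\to0\qquad(N\to\infty).$$
With $a=\gamma/\gamma_0-1\to0$, the supremum in (c) therefore equals
$$\sup_{y\ge-\ell_N}\big\|\Pi_k\big((1+a)y+a\ell_N\big)-\Pi_k(y)\big\|_1+o(1).$$

The function $\Pi_k$ is Lipschitz and has limits at $\pm\infty$. Moreover, $\operatorname{Tr}\Pi_1(y)\sigma^z$ decreases strictly from $r$ to $-r$. So this supremum tends to zero if and only if $a\ell_N\to0$. If $|a|\ell_N\to\infty$, the choice $y=-a\ell_N/2$ gives an error of $2r-o(1)$ in $\langle\sigma^z\rangle$.

Finally, the real part of (12) gives the stated expansion of $\gamma$, with
$$\gamma_4=\operatorname{Im}\Big(\chi\chi'-\frac{\chi^2}{2\omega_0}\Big)(\omega_0)=\pi\omega_0\,\frac d{d\omega}\frac{J\operatorname{Re}\chi}\omega\Big|_{\omega=\omega_0}.\qquad∎$$
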